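\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{palatino}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\qut}{Qut}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{The shape of nonlocal symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The classical winning correlations for the automorphism game of a graph $G$ form a polytope $L(G)$, and the quantum (commuting operator) ones form a convex set $Q(G)$. Roberson and Schmidt call the points of the difference nonlocal symmetries, and ask for a description of $Q(G)$. We determine exactly which convex bodies are rational affine images of the sets $Q(G)$: they are those cut out by a computable sequence of rational linear inequalities. Moreover, the image of $L(G)$ can simultaneously be any rational polytope in the interior of the body. For faces the corresponding construction also works for limits of finite dimensional strategies, and in each dimension a single complete graph exhibits every possible shape.

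We then determine what a finite game can certify about the players' operators. A set of joint tracial distributions of observables can be certified if and only if it is cut out by a computable sequence of linear inequalities and is closed under complex conjugation. In particular, a real distribution can be self-tested if and only if it is computable. Both results rest on a version of Higman's embedding theorem in which every trace extends. Lastly, answering another question of Roberson and Schmidt, we show that the proportion of graphs on $n$ vertices with quantum symmetry that also have nonlocal symmetry is asymptotic to $\frac83 n^2 2^{-n}$.
\end{abstract}

\section{Introduction}

The symmetries of a finite graph $G$ can be quantized algebraically, through the quantum automorphism group $\qut(G)$~\cite{banica}, or operationally, through entangled strategies for the $G$-automorphism game~\cite{qiso}. The two are closely linked~\cite{qperms}, but a classical observer of the game sees only a correlation and not the operators behind it. The classical winning correlations form a polytope $L(G)$. The quantum ones form a compact convex set $Q(G)$, which is a linear image of the space of tracial states on $C(\qut(G))$. Roberson and Schmidt~\cite{RS} named the points of $Q(G)\setminus L(G)$ \emph{nonlocal symmetries}, and proved that $K_5$ has them whereas $K_4$ does not. They asked whether $Q(G)$ can be described when it differs from $L(G)$, and whether quantum symmetry is usually accompanied by nonlocal symmetry.

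Behind the first question are two basic problems about nonlocality: what can a set of quantum correlations look like, and how much can a correlation reveal about the operators producing it? On the positive side, the hierarchy of Navascu\'es, Pironio and Ac\'in~\cite{npa} gives an algorithm that approximates the commuting operator correlations from the outside. On the negative side, perfect strategies are undecidable~\cite{slofstra1,slofstra2}, quantum values are uncomputable~\cite{mipre}, and Fu, Miller and Slofstra~\cite{fms} showed that membership is undecidable for correlation sets of a fixed size, so that these sets are not semialgebraic. For graphs, duals of solution groups occur as quantum automorphism groups~\cite{RS2}, and there is an Adian--Rabin theorem~\cite{adian}. These results exhibit particular complications, but do not say which sets occur. As for the operators, all real projective measurements in finite dimension can be self-tested~\cite{cmv}.

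In this work we show that approximability from the outside is essentially the only constraint in both problems. Call a compact convex set \emph{effective} if it is the intersection of a computable sequence of rational half-spaces. Every rational affine image of $Q(G)$ is effective. Our main result (Theorem~\ref{thm:main}) is the converse: for every effective set $K\subseteq\R^d$ and every nonempty rational polytope $P$ in its interior, there are a graph $G$ and a rational affine map $\Phi$ such that
\[\Phi(L(G))=P\qquad\text{and}\qquad\Phi(Q(G))=K.\]
This concerns the whole of $Q(G)$, with no conditions imposed on the players beyond winning the game. In Section~\ref{sec:faces} we pass to faces. This removes the need for an interior, covers limits of finite dimensional tensor product strategies, and shows that all effective subsets of $\R^d$ already arise in one fixed Bell scenario. In Section~\ref{sec:certify} we characterize the sets of joint distributions of observables that can be enforced by forbidding finitely many further answers (Theorem~\ref{thm:certify}). It follows that a finite game can pin down all of the infinitely many moments of a tuple of observables exactly when these moments are real and computable. Section~\ref{sec:random} is independent of the rest and more elementary. There we answer the second question above by showing that almost no graph with quantum symmetry has nonlocal symmetry. We close with some open problems.

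The common tool is Theorem~\ref{thm:embed}, which embeds any recursively presented group into a solution group in such a way that \emph{every trace extends}. Without the last requirement this follows from the embedding theorems of Higman~\cite{higman} and Slofstra~\cite{slofstra2}, but an arbitrary embedding may destroy most traces. Our proof combines Higman's theorem with Fell's absorption principle, in a manner modelled on the ``rope trick'' from the proof of that theorem. Group embedding theorems were applied to tracial positivity in~\cite{msz}. The closest analogue of our main result that we know of comes from symbolic dynamics, where effective convex sets were used to describe marginals of shift invariant measures~\cite{cghu}. Section~\ref{sec:faces} builds on that idea.

\section{Background}

Graphs are finite and simple, and $A_G$ is the adjacency matrix of $G$. An \emph{involution} is a group element or unitary $x$ with $x^2=1$, where we allow $x=1$. For a unitary involution we let $[x]=(1-x)/2$, so that $[x]$ and $[-x]$ are its spectral projections. We abbreviate ``computably enumerable'' to c.e.

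\subsection{Tracial algebras}

A \emph{tracial algebra} is a von Neumann algebra $M$ with a faithful normal tracial state $\tau$. An \emph{extension} of $M$ is a tracial algebra containing $M$, with the same unit and a compatible trace. A \emph{representation} of a group $\Gamma$ in $M$ is a homomorphism $\pi$ to the unitary group of $M$, and the functions $\tau\circ\pi$ are the \emph{traces} of $\Gamma$. We write $\mathcal L(\Gamma)$ for the group von Neumann algebra, whose trace vanishes on $\Gamma\setminus\{1\}$. Two families of unitaries have the same \emph{distribution} if every group word has the same trace on both. We use the following standard facts~\cite{vdn,ueda}.
\begin{itemize}
\item[(T1)] Countably many tracial algebras with a common subalgebra, on which their traces agree, have a common extension: their amalgamated free product.
\item[(T2)] If $(y_j)$ and $(z_j)$ are families of unitaries in $M$ with the same distribution, then some extension of $M$ (the HNN extension) contains a unitary $t$ with $ty_jt^*=z_j$ for all $j$.
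\item[(T3)] Every tracial algebra has an extension which is a $\mathrm{II}_1$ factor.
\end{itemize}

\subsection{Quantum groups and the automorphism game}

A \emph{magic unitary} is a square matrix $U=(u_{vw})$ of projections whose rows and columns sum to $1$. The algebra $C(\qut(G))$ is the universal $C^*$-algebra generated by the entries of a magic unitary with $UA_G=A_GU$, and $G$ has \emph{quantum symmetry} if it is non-commutative. The relations imply that $u_{vw}=0$ when $v$ and $w$ have different degrees.

In the $G$-automorphism game, two players receive vertices $v,v'$ and reply with vertices $w,w'$. They win if the two pairs are both equal, both adjacent, or both distinct and non-adjacent. The set $L(G)$ is the convex hull of the deterministic correlations given by the automorphisms of $G$. As in~\cite{RS}, ``quantum'' refers to commuting operator strategies, and by~\cite[Section 2.2]{RS} the set $Q(G)$ consists of the correlations
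\[p(w,w'|v,v')=\tau(u_{vw}u_{v'w'})\]
for tracial states $\tau$ on $C(\qut(G))$. By the GNS construction we may equally let $U$ range over the magic unitaries in tracial algebras that commute with $A_G$. We write $Q(n)=Q(K_n)$. We denote by $C_{qc}(n)$ the set of all commuting operator correlations with $n$ inputs and $n$ outputs, and by $C_{qa}(n)\subseteq C_{qc}(n)$ the closure of the set of finite dimensional tensor product correlations.

\subsection{Effective convex sets}

\begin{definition}
A compact convex set in $\R^d$ is \emph{effective} if it is the intersection of a computable sequence of closed half-spaces with rational coefficients. A \emph{shadow} of a convex set is its image under an affine map with rational coefficients. A \emph{rational face} of a convex set is a face which is the intersection of the set with a rational affine subspace.
\end{definition}

No rate of convergence is required. For example, $[0,\alpha]$ is effective whenever $\alpha$ is the limit of a computable decreasing sequence of rationals. The next lemma is a well known form of the result of~\cite{npa}.

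\begin{lemma}\label{lem:npa}
Let $F$ be a rational face of $Q(G)$, possibly $Q(G)$ itself. Consider the polynomials $a$ in the $u_{vw}$, with coefficients in $\Q(\mathrm i)$, such that $\re\tau(a)>0$ for every tracial state $\tau$ whose correlation lies in $F$. The set of these polynomials is c.e. In particular, every shadow of $F$ is effective.
\end{lemma}
\begin{proof}
Since the generators are projections, a tracial state is the same as an assignment of numbers $\tau(\xi)$ in the closed unit disc to the monomials $\xi$, such that $\tau(1)=1$, the linear extension vanishes on commutators and on the ideal of relations, and all finite matrices $(\tau(\xi^*\eta))$ are positive semidefinite. Together with the equations of $F$ and the inequality $\re\tau(a)\le0$, this is a computable list of closed semialgebraic conditions, each in finitely many variables. By compactness the list is inconsistent if and only if some initial segment is, and consistency of an initial segment is decidable by Tarski's theorem. The last claim follows since a compact convex set is cut out by the rational inequalities that hold strictly on it.
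\end{proof}

\section{From groups to graphs}\label{sec:groups}

Here we show that all traces of an arbitrary recursively presented group can be found inside the quantum automorphism group of a finite graph. We first recall how solution groups give graphs, and then prove the embedding theorem.

\subsection{Solution groups}

A \emph{solution group} is a group given by finitely many generators $x_i$, the relations $x_i^2=1$, and relations $x_ix_jx_k=1$ for certain three element sets $\{i,j,k\}$. We refer to the latter as \emph{triples}. Three involutions with product $1$ commute, so the order within a triple is immaterial. A triple $xyz=1$ with a new generator $z$ says exactly that $x$ and $y$ commute. Hence finite direct products of solution groups are solution groups, and any product of commuting generators may be added as a generator.

The following is a version of the construction in~\cite{qiso,RS2}, which goes back to~\cite{cfi}.

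\begin{lemma}\label{lem:graph}
For every solution group $\Gamma$ there is a graph $G$ without isolated vertices, having vertices $(i,1)$ and $(i,-1)$ for each generator $x_i$, with the following property. In any tracial algebra, the equations
\begin{equation}\label{eq:dictionary}
u_{(i,\sigma),(i,\sigma')}=\tfrac12(1+\sigma\sigma'x_i)
\end{equation}
associate a representation of $\Gamma$ to every magic unitary commuting with $A_G$, and every representation of $\Gamma$ arises in this way.
\end{lemma}
\begin{proof}
For each triple $e$ add the four vertices $(e,\alpha)$ with $\alpha\in\{\pm1\}^e$ of product $1$, and join $(e,\alpha)$ to $(i,\alpha_i)$ for all $i\in e$. Call the set of vertices with a given first coordinate a cell. Attach leaves, the same number to every vertex of a cell, so that different cells have different degrees, all at least two. This is the graph $G$.

Let $U$ be a magic unitary commuting with $A_G$. By the choice of degrees, every cell is a diagonal block of $U$. A $2\times2$ magic unitary has the form~\eqref{eq:dictionary} for some involution $x_i$. For $i\in e$, the $((e,\alpha),(i,\sigma))$ entry of $UA_G=A_GU$ reads
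\begin{equation}\label{eq:entry}
\sum_{\beta:\,\beta_i=\sigma}u_{(e,\alpha),(e,\beta)}=u_{(i,\alpha_i),(i,\sigma)}.
\end{equation}
For $\alpha=(1,1,1)$ this gives $x_i=\sum_\beta\beta_iu_{(e,\alpha),(e,\beta)}$. The projections in this sum are orthogonal and add up to $1$, so $\prod_{i\in e}x_i=1$.

Conversely, given a representation, use~\eqref{eq:dictionary} and let $u_{(e,\alpha),(e,\beta)}=\prod_{i\in e}\frac12(1+\alpha_i\beta_ix_i)$. These blocks are symmetric magic unitaries satisfying~\eqref{eq:entry}. Split the leaves over each cell into layers with one leaf per vertex, and use the block of the cell on each layer. The resulting block diagonal matrix commutes with $A_G$.
\end{proof}

Note that the numbers $\tau(x_i)$ are rational affine functions of the correlation, and that the numbers $\tau([\pm x_i][\pm x_j])$ are entries of it. For the tracial algebra $\C$, the lemma relates automorphisms of $G$ to one dimensional representations of $\Gamma$.

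\begin{definition}
A homomorphism $\varphi:\Lambda\to\Gamma$ is a \emph{tracial embedding} if for every representation $\pi$ of $\Lambda$ in a tracial algebra $M$ there is a representation $\rho$ of $\Gamma$ in an extension of $M$ with $\rho\circ\varphi=\pi$.
\end{definition}

In this case the traces of $\Lambda$ are precisely the restrictions of the traces of $\Gamma$. Tracial embeddings are closed under composition, and they are injective, as one sees by taking $M=\mathcal L(\Lambda)$. The gadgets in the next lemma are taken, with a small change, from Slofstra~\cite{slofstra1}.

\begin{lemma}\label{lem:conj}
Let $\Delta$ be given by finitely many involutions, subject to triples and to relations $sas=b$ between generators. Then $\Delta$ has a tracial embedding into a solution group that maps generators to generators. The extensions can be taken to be matrix algebras over $M$.
\end{lemma}
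\begin{proof}
Replace each relation $sas=b$ by the following relations in new involutions $f,w,h,a',a'',b',b''$:
\[sfw=afh=aa'a''=bb'b''=1,\qquad wa'w=b'',\qquad wa''w=b'.\]
They imply $sas=wfafw=waw=b''b'=b$. Conversely, if $sas=b$ in $M$, embed $M$ diagonally in $M_2(M)$ and take $f=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, $w=sf$, $h=af$, $a'=\diag(a,1)$, $a''=\diag(1,a)$, and likewise for $b',b''$. In this solution both remaining conjugacy relations have the form $wcw=c'$ where $c$ and $c'$ commute.

Now replace each such relation $wcw=c'$ by six triples in new involutions $q_1,\dots,q_7$:
\[wq_1q_2=cq_2q_3=q_3q_4q_5=wq_5q_6=c'q_6q_7=q_1q_4q_7=1.\]
They imply $wcw=(q_1q_2)(q_2q_3)(q_5q_6)=q_1q_4q_6=q_7q_6=c'$. Conversely, if $wcw=c'$ commutes with $c$, they are solved by the involutions
\[q_1=\begin{pmatrix}0&w\\w&0\end{pmatrix},\quad q_2=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad q_3=\begin{pmatrix}0&c\\c&0\end{pmatrix},\quad q_4=\begin{pmatrix}0&cw\\wc&0\end{pmatrix},\]
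$q_5=\diag(cwc,w)$, $q_6=\diag(c'c,1)$ and $q_7=\diag(c,c')$.
\end{proof}

\subsection{An embedding theorem that preserves traces}

We write $D_\infty=\Z_2*\Z_2$. A \emph{Haar unitary} is one whose nonzero powers have trace zero.

\begin{lemma}\label{lem:twoinv}
The unitary $t$ in \textup{(T2)} can be chosen to be a product of two involutions.
\end{lemma}
\begin{proof}
Tensor with $\mathcal L(\Z)$ and replace $t$ by $t\otimes v$, where $v$ generates $\Z$. Then $t$ is a Haar unitary. So is the product of the two generators in $\mathcal L(D_\infty)$, and (T1) allows us to identify them.
\end{proof}

Let $s_1,\dots,s_6$ be involutions, and put $a=s_1s_2$, $b=s_3s_4$, $c=s_5s_6$. Following the idea of~\cite{hnn}, define the words
\[a_n=b^nab^{-n},\qquad w_n=ca_nc^{-1}a_n^{-1}\qquad(n\ge1).\]

\begin{lemma}\label{lem:words}
For any unitaries $v_1,v_2,\ldots$ in a tracial algebra $M$, some extension of $M$ contains involutions $s_1,\dots,s_6$ for which $w_n=v_n$ for all $n$.
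\end{lemma}
\begin{proof}
Take $s_1,\dots,s_4$ to be the generators of the second factor in the free product $M*\mathcal L(\Z_2^{*4})$. The $a_n$ freely generate a free group, so every nontrivial reduced word in them has trace zero. The same word in the unitaries $v_na_n$ is obtained by inserting elements of $M$ between the letters and at the ends. Write each inserted element as a scalar plus an element of trace zero, and expand. Every term is a multiple of an alternating product of trace zero elements of $M$ and nonempty subwords of a reduced word, so it has trace zero by freeness. Thus $(a_n)$ and $(v_na_n)$ have the same distribution. Lemma~\ref{lem:twoinv} gives $c=s_5s_6$ with $ca_nc^{-1}=v_na_n$ for all $n$.
\end{proof}

We are now able to prove the embedding theorem.

\begin{theorem}\label{thm:embed}
Let $\Lambda=\langle g_1,g_2,\ldots\mid R\rangle$ with $R$ c.e., and suppose that $g_1,\dots,g_m$ are involutions. Then $\Lambda$ has a tracial embedding into a solution group that maps $g_1,\dots,g_m$ to generators.
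\end{theorem}
\begin{proof}
Let $\Lambda'$ be generated by involutions $g_1,\dots,g_m,s_1,\dots,s_6$ subject to $g_i=w_i$ for $i\le m$ and $r(w_1,w_2,\ldots)=1$ for $r\in R$. By Lemma~\ref{lem:words}, $g_n\mapsto w_n$ is a tracial embedding of $\Lambda$ into $\Lambda'$. So we may assume that $\Lambda$ is generated by finitely many involutions $g_1,\dots,g_k$.

By Higman's theorem~\cite{higman}, a finitely generated group with a c.e.\ set of relations is a subgroup of a finitely presented group, say $\Lambda\le H_0$. The group $H_0*\Z$ is generated by finitely many elements of infinite order. Amalgamating it with a copy of $D_\infty$ along each of them, we obtain a finitely presented group $H\ge\Lambda$ generated by involutions. Present $H$ by involutions $y_1,\dots,y_l$ and a finite set $R_H$ of relators, where $y_j$ is the image of $g_j$ for $j\le k$.

A trace of $\Lambda$ need not extend to $H$. So we use $H$ only to impose the relations of $\Lambda$ on a second set of generators. Let $\Delta$ be generated by involutions $x_1,\dots,x_k$, $y_1,\dots,y_l$, $z_{ij}$ for $i,j\le k$, and $s,s'$. With $t=ss'$, its relations are:
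\begin{enumerate}
\item $x_iy_jz_{ij}=1$ for all $i,j\le k$;
\item $ty_jt^{-1}=z_{jj}$ for all $j\le k$;
\item for each $r\in R_H$, the element $r(y)$ commutes with $y_1,\dots,y_l,s,s'$.
\end{enumerate}
Suppose that $w(g_1,\dots,g_k)=1$ in $\Lambda$. Then $w(y)$ is a product of conjugates of the $r(y)^{\pm1}$ by words in the $y_j$, so it commutes with $t$ by (3). By (2) and (1),
\[w(y)=tw(y)t^{-1}=w(x_1y_1,\dots,x_ky_k)=w(x)w(y).\]
Hence $w(x)=1$, and $g_i\mapsto x_i$ defines a homomorphism $\Lambda\to\Delta$.

Next, let $\pi$ be a representation of $\Lambda$ in $M$. In $M\mathbin{\overline\otimes}\mathcal L(H)$, represent $x_i$ by $\pi(g_i)\otimes1$, represent $y_j$ by $1\otimes y_j$, and let $z_{ij}=x_iy_j$. Then (1) holds, and (3) holds for any $s,s'$ since $r(y)=1$. For any word $w$ in $k$ letters,
\[\tau\big(w(z_{11},\dots,z_{kk})\big)=\tau\big(\pi(w(g))\big)\,\tau\big(w(y)\big)=\tau\big(w(y)\big),\]
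because $\tau(w(y))=0$ unless $w(g)=1$. So Lemma~\ref{lem:twoinv} provides $s,s'$ satisfying (2). Thus $\Lambda\to\Delta$ is a tracial embedding.

Finally, each relation in (2) and (3) says that conjugating one generator by a word gives another generator. Adding the intermediate conjugates as new generators brings $\Delta$ into the form of Lemma~\ref{lem:conj}, which completes the proof.
\end{proof}

\section{Shadows of the quantum set}\label{sec:shadows}

It remains to find groups whose traces have a prescribed shape. The difficulty is that the traces of a group are closed under pointwise multiplication, so we cannot choose them freely. We will place the desired set in a tiny neighbourhood of the origin, where products are smaller still, and then magnify it. Polytopes are obtained in this way from finite groups, and intersections from amalgams.

\subsection{Polytopes from finite groups}

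For $\xi\in\{\pm1\}^N$, let $q_k(\xi)$ be the average of $\prod_{j\in S}\xi_j$ over the $k$-subsets $S$ of $\{1,\dots,N\}$. Thus $q_0(\xi)=1$ and $q_1(\xi)$ is the mean of the entries of $\xi$.

\begin{lemma}\label{lem:kraw}
If $N$ is even and $2\le k\le N-2$, then $|q_k(\xi)|\le q_1(\xi)^2+4/N$.
\end{lemma}
\begin{proof}
Let $N=2m$ and $x=|q_1(\xi)|$. By complementation we may assume $k\le m$. Divide the coordinates into $m$ pairs, of which $xm$ have equal entries and the others have opposite entries. Say that a pair is split if $S$ contains exactly one of its elements. Exchanging the elements of the first split pair with opposite entries is an involution on the sets $S$ having such a pair, and it reverses the sign of the product. So $|q_k(\xi)|$ is at most the probability that all split pairs have equal entries. Given that there are $j$ split pairs, they form a uniformly random $j$-set of pairs, and this probability is at most $x^j$. Hence $|q_k(\xi)|\le x^2+\Pr(j\le1)$.

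If $k=2h$, then $\binom Nk\ge\binom mh^2$, and $\Pr(j\le1)=\binom mh/\binom Nk\le1/m$. If $k=2h+1$, then $\binom Nk\ge2\binom mh\binom m{h+1}$, and
\[\Pr(j\le1)=2(h+1)\binom m{h+1}\Big/\binom Nk\le(h+1)\Big/\binom mh\le\frac2m,\]
since $1\le h\le(m-1)/2$.
\end{proof}

Fix a rational $0<r\le1$ and let $\varepsilon=\min\{1/d,r/4\}$. For $y\in[-1,1]^d$, define a probability distribution on the vectors $\sigma=(\sigma_0,\dots,\sigma_d)\in\{\pm1\}^{d+1}$ by
\[\mu_y(\sigma)=2^{-d-1}\Big(1+\varepsilon\sum_{i=1}^dy_i\sigma_i\Big).\]
It depends affinely on $y$. The mean of $\sigma_0$ is $0$, and the mean of $\sigma_i$ is $\varepsilon y_i$ for $i\ge1$. For a trace $\tau$ of a group with marked elements $g_0,\dots,g_d$, let
\[\Psi(\tau)=\varepsilon^{-1}\big(\tau(g_i)-\tau(g_0)\big)_{i=1}^d.\]

\begin{lemma}\label{lem:polytope}
Given a rational polytope $P$ with $[-r,r]^d\subseteq P\subseteq[-1,1]^d$, one can compute a finite group $\Lambda_P$ with commuting involutions $g_0,\dots,g_d$ such that:
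\begin{enumerate}
\item $\Psi(\tau)\in P$ for every trace $\tau$, and $\Psi(\chi)=0$ for every one dimensional representation $\chi$;
\item for every $y\in P$ there is a representation in a tracial algebra in which $(g_0,\dots,g_d)$ has joint spectral distribution $\mu_y$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $N\ge4/\varepsilon^2$ such that $N\mu_v(\sigma)$ is an even integer for all vertices $v$ of $P$ and all $\sigma$. For each vertex $v$, form a $(d+1)\times N$ matrix in which each $\sigma$ occurs $N\mu_v(\sigma)$ times as a column, and let $g^v_0,\dots,g^v_d\in\{\pm1\}^N$ be its rows. Define
\[\Lambda_P=\prod_v\big(\{\pm1\}^N\rtimes S_N\big),\qquad g_i=(g_i^v)_v.\]
Letting the factor $v$ act on $\C^N$ by signed permutation matrices proves (2) for $y=v$. Direct sums with suitably weighted traces prove it for all $y\in P$.

For (1), restrict $\tau$ to the abelian normal subgroup $\prod_v\{\pm1\}^N$. The characters of this subgroup are indexed by families $(S_v)$ of subsets of $\{1,\dots,N\}$. The restriction is an average of characters with respect to a distribution which is invariant under $\prod_vS_N$. Thus the vector $(\tau(g_i))_i$ is a convex combination of vectors of the form
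\[\Big(\prod_vq_{k_v}(g_i^v)\Big)_{i=0}^d,\]
and it suffices to apply the formula for $\Psi$ to these. Each $g_i^v$ has an even number of negative entries, so $q_k(g_i^v)=q_{N-k}(g_i^v)$ and we may assume $k_v\le N/2$. If all $k_v$ are zero, the result is $0$. This is the only possibility for a one dimensional representation, where the distribution is a point mass. If one $k_v$ equals $1$ and the rest are zero, the result is the vertex $v$. In every other case, either two factors have absolute value at most $\varepsilon$, or by Lemma~\ref{lem:kraw} one has absolute value at most $2\varepsilon^2$. Then every coordinate of the result has absolute value at most $4\varepsilon\le r$, so it lies in $P$.
\end{proof}

\subsection{Arbitrary convex bodies}

\begin{prop}\label{prop:body}
Let $K\subseteq\R^d$ be effective and let $y_0$ be a rational interior point. Then there are a solution group $\Gamma$ and a $d$-tuple $b$ of rational linear combinations of $1$ and its generators such that $\{\tau(b):\tau\text{ a trace of }\Gamma\}=K$, and $\chi(b)=y_0$ for all one dimensional representations $\chi$.
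\end{prop}
\begin{proof}
After a rational affine change of coordinates, $y_0=0$ and $[-r,r]^d\subseteq K\subseteq[-1,1]^d$ for some rational $r>0$. Write $K=\bigcap_nP_n$ for a computable sequence of rational polytopes $P_n\subseteq[-1,1]^d$. Let $\Lambda$ be the quotient of the free product of the groups $\Lambda_{P_n}$ in which, for each $i$, all copies of $g_i$ are identified. The multiplication tables give a c.e.\ presentation of $\Lambda$.

Every trace $\tau$ of $\Lambda$ pulls back to each $\Lambda_{P_n}$. So $\Psi(\tau)\in\bigcap_nP_n=K$, and $\Psi$ vanishes on one dimensional representations. Conversely, let $y\in K$. For each $n$, take the representation of $\Lambda_{P_n}$ from Lemma~\ref{lem:polytope}(2). In all of them, $g_0,\dots,g_d$ generate a copy of the same tracial algebra $L^\infty(\mu_y)$. By (T1) they combine to a representation of $\Lambda$, whose trace satisfies $\Psi(\tau)=y$. Now apply Theorem~\ref{thm:embed} and let $b_i=\varepsilon^{-1}(g_i-g_0)$.
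\end{proof}

We can now prove our main result.

\begin{theorem}\label{thm:main}
Let $K\subseteq\R^d$, and let $P$ be a nonempty subset of the interior of $K$. Then the following are equivalent:
\begin{enumerate}
\item there are a graph $G$ and a rational affine map $\Phi$ with $\Phi(L(G))=P$ and $\Phi(Q(G))=K$;
\item $P$ is a rational polytope and $K$ is an effective compact convex set.
\end{enumerate}
In particular, a set with nonempty interior is a shadow of some $Q(G)$ if and only if it is an effective compact convex set.
\end{theorem}
\begin{proof}
That (1) implies (2) follows from Lemma~\ref{lem:npa}. Assume (2). Choose $m$ and assign a vertex $y_s$ of $P$ to every character $s$ of $\Z_2^m$, so that all vertices are used. Let $\Gamma_s$ and $b_s$ be given by Proposition~\ref{prop:body} for $K$ and $y_s$. Put
\[\Gamma=\Z_2^m\times\prod_s\Gamma_s,\qquad b=\sum_se_sb_s,\]
where $e_s\in\Q[\Z_2^m]$ is the minimal projection belonging to $s$. Then $\Gamma$ is a solution group. After adding products of commuting generators as generators, the entries of $b$ are rational linear combinations of $1$ and the generators.

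The $e_s$ are central. So for any trace $\tau$ with $\tau(e_s)\ne0$, the function $g\mapsto\tau(e_sg)/\tau(e_s)$ is a trace of $\Gamma_s$. Therefore $\tau(b)$ is a convex combination of points of $K$. Every point of $K$ occurs, by taking the product of the character $s$, a trace of $\Gamma_s$, and the trivial characters of the other factors. A one dimensional representation $\chi$ which restricts to $s$ has $\chi(b)=y_s$, and every $s$ occurs. Thus (1) holds for the graph given by Lemma~\ref{lem:graph} and the map that expresses $\tau(b)$ in terms of the correlation.
\end{proof}

For instance, there is a graph with two rational Bell functionals which vanish on all classical winning correlations, and whose joint range on $Q(G)$ is the disc of radius $\pi$. There are graphs for which a planar shadow of $Q(G)$ has a Cantor set of extreme points. There is also a single graph with a single rational functional whose maximum over $Q(G)$ is an uncomputable number.

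\subsection{Faces, tensor strategies and complete graphs}\label{sec:faces}

We have no control over finite dimensional approximations of the group $H$ produced by Higman's theorem. If we are allowed to pass to a face, we can avoid that theorem. Call a tracial algebra \emph{embeddable} if it has separable predual and embeds in an ultrapower $\mathcal R^\omega$ of the hyperfinite $\mathrm{II}_1$ factor. A magic unitary in such an algebra produces a correlation in $C_{qa}$~\cite{kps}. Embeddability is preserved by tensor products, and by free products amalgamated over a hyperfinite subalgebra~\cite{bdj}.

\begin{lemma}\label{lem:metab}
Let $\Lambda$ be generated by finitely many involutions and have a metabelian subgroup of finite index. Then the embedding in Theorem~\ref{thm:embed} can be chosen so that every representation in an embeddable algebra extends to one in an embeddable algebra.
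\end{lemma}
\begin{proof}
We follow the proof of Theorem~\ref{thm:embed}, omitting its first paragraph. Let $\Lambda_0$ be a metabelian normal subgroup of finite index. Being finitely generated, it embeds in a finitely presented metabelian group $B$~\cite{baumslag}. So $\Lambda$ embeds in the finitely presented amenable group $H_0=B\wr(\Lambda/\Lambda_0)$. The group $H$ is built from $H_0$ by amalgamating with amenable groups over cyclic subgroups, so $\mathcal L(H)$ is embeddable. Next, (T2) is applied to two copies of the hyperfinite algebra $\mathcal L(\Lambda)$. Any two trace preserving embeddings of this algebra in $\mathcal R^\omega$ are unitarily conjugate (see~\cite{jung}), so $t$ can be found in $\mathcal R^\omega$. The remaining steps, in Lemmas~\ref{lem:twoinv} and~\ref{lem:conj}, use only tensor products, an amalgam over $\mathcal L(\Z)$, and matrix algebras.
\end{proof}

We also need the simulation theorem of~\cite{as,drs}. Let $X\subseteq B^{\Z}$ be the set of sequences over a finite alphabet $B$ that avoid a c.e.\ set of finite words. Then there are a finite set $T$ of tiles, a list of forbidden pairs of horizontally or vertically adjacent tiles, and a labelling $\ell:T\to B$ with the following property. The labellings of the valid tilings of $\Z^2$ are exactly the arrays all of whose rows equal one and the same element of $X$.

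\begin{theorem}\label{thm:faces}
For every effective set $K\subseteq\R^d$ there are a graph $G$ without isolated vertices, a rational face $F$ of $Q(G)$ and a rational affine map $\Phi$ such that
\[\Phi(F)=\Phi\big(F\cap C_{qa}(|V(G)|)\big)=K.\]
\end{theorem}
\begin{proof}
We may assume $\emptyset\ne K\subseteq[0,1]^d$. Let $B=\{0,1\}^d$, and forbid a word of length $n$ if its average has distance more than $1/n$ from $K$ in the maximum norm. This set of words is c.e.\ because $K$ is effective. Let $T$ and $\ell$ be as above. For a translation invariant probability measure on the valid tilings, consider the mean label at the origin. By convexity it is within $1/n$ of $K$ for every $n$, so it lies in $K$. Conversely, for $y\in K$ the sequence $\lfloor(j+1)y\rfloor-\lfloor jy\rfloor$, with coordinatewise rounding, has all averages of $n$ consecutive terms within $1/n$ of $y$. So it labels the rows of some valid tiling. Averaging the translates of this tiling gives an invariant measure with mean label $y$.

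Now let $\Lambda=\Z_2^T\wr(D_\infty\times D_\infty)$, and identify $\Z^2$ with the translation subgroup of $D_\infty\times D_\infty$. For $a\in T$ and $z\in\Z^2$, let $g_{a,z}$ be the generator of the base group with index $a$ at position $z$. The group $\Lambda$ is generated by four reflections and the $g_{a,z}$ with $z\in\{0,(1,0),(0,1)\}$, and it has a metabelian subgroup of index four. Apply Lemmas~\ref{lem:metab} and~\ref{lem:graph} to obtain $G$. Define $F$ by the conditions
\begin{itemize}
\item $\tau([g_{a,0}][g_{b,0}])=0$ for $a\ne b$;
\item $\tau([g_{a,0}][g_{b,z}])=0$ whenever $(a,b)$ is forbidden in the direction $z$;
\item $\sum_a\tau([g_{a,0}])=1$.
\end{itemize}
The first two conditions define a face on which the last sum is at most $1$, so $F$ is a rational face. Let $\Phi=\sum_a\tau([g_{a,0}])\ell(a)$.

For any trace of $\Lambda$, the joint distribution of the commuting involutions $g_{a,z}$ is a translation invariant measure. The three conditions say that this measure is supported on the valid tilings, where $g_{a,z}=-1$ means that tile $a$ is at position $z$. Hence $\Phi(F)\subseteq K$. Conversely, take an invariant measure on the valid tilings and place independent translates of it on the four cosets of $\Z^2$. The result is invariant under $D_\infty\times D_\infty$, and gives a representation of $\Lambda$ in the corresponding crossed product. This algebra is hyperfinite, and so embeddable. By Lemma~\ref{lem:metab}, every point of $K$ is the image of a correlation in $F\cap C_{qa}(|V(G)|)$.
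\end{proof}

Recall that $Q(4)$ is a polytope~\cite{RS}. Large complete graphs are at the other extreme.

\begin{cor}\label{cor:complete}
For every $d$ there is an $n_0$ such that the following holds for all $n\ge n_0$. A subset of $\R^d$ is a shadow of a rational face of $Q(n)$ if and only if it is effective. Every effective subset of $\R^d$ is also a shadow of a rational face of $C_{qc}(n)$, and of a rational face of $C_{qa}(n)$.
\end{cor}
\begin{proof}
Necessity is Lemma~\ref{lem:npa}. For $e\ge1$, let $K_e$ be the intersection of $I=[0,1]^d$ with the half-spaces printed by the $e$-th Turing machine. Up to rational affine bijections, these are all the effective subsets of $\R^d$. Let $c_e=(1/e,1/e^2)$ and
\[K^*=\conv\Big((\{(0,0)\}\times I)\cup\bigcup_e(\{c_e\}\times K_e)\Big)\subseteq\R^{d+2}.\]
Replace $\{(0,0)\}$ by $[0,1/j]^2$, keep only the terms with $e\le j$, and run each machine for $j$ steps. This gives a computable decreasing sequence of rational polytopes, whose intersection is $K^*$ by Carath\'eodory's theorem and compactness. So $K^*$ is effective. The tangent to the parabola at $c_e$ shows that $\{c_e\}\times K_e$ is a rational face of $K^*$.

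Apply Theorem~\ref{thm:faces} to $K^*$ and let $n_0=|V(G)|$. Adding isolated vertices to $G$ only adds an unconstrained diagonal block to the magic unitaries, so we may assume that $G$ has $n$ vertices. The preimage in $F$ of $\{c_e\}\times K_e$ is a rational face of $Q(G)$. Both it and its intersection with $C_{qa}(n)$ have $K_e$ as a shadow. Finally, $Q(G)$ is a rational face of $Q(n)$ and of $C_{qc}(n)$, since it is defined by the vanishing of certain probabilities.
\end{proof}

\section{Certifying the operators}\label{sec:certify}

So far we have looked at finitely many moments of the players' operators. We now ask what finitely many observations can enforce about all of their moments. The distribution of $m$ involutions in a tracial algebra is a trace of the group $\Z_2^{*m}=\lang g_1,\dots,g_m\rangle$. We call a set $\T$ of such traces \emph{effective} if
\[\T=\{\tau:\re\tau(a_n)\ge0\text{ for all }n\}\]
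for a computable sequence $(a_n)$ in the group ring over $\Z[\mathrm i]$. Such a set is closed and convex.

\begin{definition}
A set $\T$ of traces of $\Z_2^{*m}$ is \emph{certifiable} if there are a graph $G$, vertices $v_1,\dots,v_m$ and a set $Z\subseteq V(G)^4$ with the following property. The elements of $\T$ are exactly the distributions of the involutions $2u_{v_iv_i}-1$ under those tracial states on $C(\qut(G))$ whose correlations vanish on $Z$.
\end{definition}

In other words, the referee plays the $G$-automorphism game and additionally rejects the outcomes in $Z$. The perfect strategies then realize all distributions in $\T$, and no others.

\begin{theorem}\label{thm:certify}
A set of traces of $\Z_2^{*m}$ is certifiable if and only if it is effective and closed under complex conjugation.
\end{theorem}

We first replace the trace inequalities by operator equations of one fixed shape. By an \emph{eight term equation} we mean an equation $\xi_1+\dots+\xi_8=0$, where the $\xi_j$ are group words in unitary unknowns. We write $\re\xi=(\xi+\xi^*)/2$.

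\begin{lemma}\label{lem:eight}
Let $\T$ be effective and closed under conjugation. Then there is a c.e.\ system of eight term equations in involutions $g_1,\dots,g_{m+6}$ such that $\T$ is the set of distributions of $(g_1,\dots,g_m)$ in the solutions of the system in tracial algebras.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:words} we may use countably many auxiliary unitaries, and replace them at the end by words in six involutions. The first of them, $\iota$, is subject to $4+4\iota^2=0$. Thus $-1=\iota^2$ is available as a word, and an equality $\xi=\eta$ of words is the eight term equation $4\xi+4\iota^2\eta=0$. We require that $\iota$ commutes with $g_1,\dots,g_m$.

The relation $\re\xi+\re\eta=2\re v$ is also an eight term equation. Every self-adjoint contraction $h$ is the real part of the unitary $h+\mathrm i\sqrt{1-h^2}$. So, using new unknowns arranged in a binary tree, we can introduce a unitary $v$ whose real part is the average of the real parts of any $2^k$ given words. This average is positive semidefinite if and only if $\re1+\re v'=2\re v$ for some unitary $v'$. Since $\re\iota=0$, any list of words can be padded to length $2^k$. We can therefore express any operator inequality of the form $\sum_j\re\xi_j\ge0$.

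Write $a_n$ as a sum of $L_n$ terms $\mathrm i^cw$, where $w$ is a word in the $g_i$. Let $h_n$ be the corresponding sum of the terms $\re(\iota^cw)$. For all $n,N\ge1$, take a new unitary $u=u_{n,N}$ commuting with $\iota$, and impose
\begin{equation}\label{eq:dixmier}
\sum_{j=0}^{N-1}u^jh_nu^{-j}+2L_n\ge0.
\end{equation}

Consider a solution. The spectral projections of $\iota$ for $\pm\mathrm i$ commute with the $g_i$ and the $u_{n,N}$. Let $\tau_\pm$ be the distributions of $(g_1,\dots,g_m)$ in the corresponding corners, omitting a corner if it is zero. Taking traces of~\eqref{eq:dixmier} in these corners and letting $N\to\infty$, we see that $\tau_+$ and $\overline{\tau_-}$ belong to $\T$. Hence so does any convex combination of $\tau_+$ and $\tau_-$.

Conversely, realize $\tau\in\T$ in a $\mathrm{II}_1$ factor and let $\iota=\mathrm i$. Then $\tau(h_n)\ge0$ and $\|h_n\|\le L_n$. In a maximal abelian subalgebra containing $h_n$, choose a partition of unity $e_1,\dots,e_N$ into projections of equal trace, and numbers $-L_n=c_0\le\dots\le c_N=L_n$, such that $c_{j-1}e_j\le h_ne_j\le c_je_j$. Let $u$ be a unitary that permutes the $e_j$ cyclically. Then
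\[\sum_{j=0}^{N-1}u^jh_nu^{-j}\ge\sum_{j=1}^Nc_{j-1}=\sum_{j=1}^Nc_j-2L_n\ge N\tau(h_n)-2L_n\ge-2L_n,\]
as required.
\end{proof}

Next we turn these infinitely many equations into group relations, at the cost of only finitely many orthogonality conditions.

\begin{proof}[Proof of Theorem~\ref{thm:certify}]
A certifiable set is compact and convex, so it is effective by Lemma~\ref{lem:npa} and the Hahn--Banach theorem. The algebra $C(\qut(G))$ has an anti-automorphism that fixes every $u_{vw}$. Composing a tracial state with it preserves the correlation and conjugates the distribution. This proves necessity.

For the converse, we describe a system of involutions subject to group relations and to finitely many conditions $[\pm x][\pm y]=0$. Such conditions can express $y=-x$. If $x$ and $y$ commute, they can also express $[z]=[x][y]$. To do so, add an involution $z'$ with
\[xzz'=1,\qquad [z][z']=[z][-y]=[z'][y]=0,\]
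so that $[x]=[z]+[z']$. Thus we can introduce the involution belonging to any product of spectral projections of commuting involutions.

Take $g_1,\dots,g_{m+6}$ as in Lemma~\ref{lem:eight}, together with involutions $X_1,Z_1,\dots,X_4,Z_4$ that commute with them. We require that $X_aZ_aX_a=-Z_a$ and that all other pairs among the latter eight commute. A tracial algebra containing such elements has the form $M_8(\C)\otimes M_2(\C)\otimes M$. Here the first three pairs are the Pauli matrices of $M_8(\C)$, the last pair are those of $M_2(\C)$, and the $g_i$ lie in $M$. The diagonal matrix units $e_1,\dots,e_8$ of $M_8(\C)$ are products of the $[\pm Z_a]$ for $a\le3$. The projection $e=[-X_1][-X_2][-X_3]$ has all entries equal to $1/8$. Introduce involutions $D_{ij},E,E'$ with
\[[D_{ij}]=e_j[g_i],\qquad[E]=e[Z_4],\qquad[E']=e[X_4].\]
Then $D_{ij}=1-e_j+e_jg_i$. So for any words $\xi_1,\dots,\xi_8$ in the $g_i$, the unitary $D_\xi=\sum_je_j\xi_j$ is an explicit word in the $D_{ij}$. For every equation $\xi$ in our system, we impose the group relation that
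\begin{equation}\label{eq:commute}
E\quad\text{commutes with}\quad D_\xi E'D_\xi^{-1}.
\end{equation}
With $q=D_\xi eD_\xi^{-1}$, this says $eq\,[Z_4][X_4]=qe\,[X_4][Z_4]$. The matrices $[Z_4][X_4]$ and $[X_4][Z_4]$ are linearly independent, while $e$ and $q$ lie in the other two tensor factors. So~\eqref{eq:commute} is equivalent to $eq=0$, that is, to
\[0=eD_\xi e=\tfrac18\,e\,(\xi_1+\dots+\xi_8).\]

Let $\Lambda$ be the group presented by these finitely many involutions and all of the group relations above. We have shown that its representations satisfying the orthogonality conditions produce exactly the distributions in $\T$. Apply Theorem~\ref{thm:embed} to all generators of $\Lambda$, followed by Lemma~\ref{lem:graph}. In a tracial algebra, two projections are orthogonal if and only if their product has trace zero. So each orthogonality condition is the vanishing of one entry of the correlation, and $\T$ is certifiable.
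\end{proof}

Applying this to a single trace tells us which distributions can be self-tested.

\begin{cor}
A set $\{\tau\}$ is certifiable if and only if $\tau$ is real valued and there is an algorithm that, given a word $w$ and an integer $k$, computes $\tau(w)$ to within $1/k$.
\end{cor}
\begin{proof}
Such an algorithm yields inequalities that cut out $\{\tau\}$. Conversely, if $\{\tau\}$ is certifiable then $\tau=\overline\tau$, and Lemma~\ref{lem:npa} enumerates all strict rational upper and lower bounds on each $\tau(w)$.
\end{proof}

For example, one finite game can force three observables to be freely independent, with any prescribed computable means. We remark that the corollary concerns the distinguished observables only, and does not claim that the rest of the strategy is unique.

\section{Nonlocal symmetry of random graphs}\label{sec:random}

Almost all graphs have no quantum symmetry~\cite{qperms}. It was asked in~\cite[Section 7]{RS} how likely nonlocal symmetry is among the graphs that do have quantum symmetry. Let $G$ be uniformly random among the graphs on $\{1,\dots,n\}$.

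A partition of $V(G)$ is \emph{equitable} if vertices in the same cell have equally many neighbours in each cell. We define its \emph{defect} to be $n$ minus the number of cells. The relation $u_{vw}\ne0$ in $C(\qut(G))$ is an equivalence relation, and its classes, the \emph{orbits}, form an equitable partition~\cite{qperms}.

\begin{lemma}\label{lem:equitable}
For $k_0\in\{3,4\}$, the probability that $G$ has an equitable partition of defect at least $k_0$ is $O(n^{2k_0}2^{-k_0n})$.
\end{lemma}
\begin{proof}
There are at most $\min\{n^{2k},r^n\}$ partitions with defect $k$ and $r=n-k$ cells. Fix one, with cells $C_1,\dots,C_r$ in decreasing order of size. For $i<j$, the vertices of $C_i$ have equally many neighbours in $C_j$ with probability at most $2^{-(|C_i|-1)}$, and these events are independent. So the partition is equitable with probability at most $2^{-E}$, where
\[E=\sum_i(|C_i|-1)(r-i)\ge\max\{k(n-2k),\,k(r-1)/2\}.\]
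By the first bound, the partitions with $k_0\le k\le20$ contribute $O(n^{2k_0}2^{-k_0n})$. If $k>20$ and $r\ge20\log_2n$, then for large $n$ the second bound gives $n^{2k}2^{-E}\le2^{-kr/3}\le2^{-20(n-20)/3}$, which is negligible even after summing over $k$.

Suppose that $r<20\log_2n$. Choose $B\subseteq C_1$ of size $\lceil|C_1|/2\rceil\ge n/(2r)$, and reveal all edges outside $B$. The numbers of neighbours in $B$ of the vertices outside $B$ are independent binomial variables. For the partition to be equitable, all but at most $r$ of them must take a value determined by the remaining ones and the revealed edges. This has probability at most $|B|^{-(n-|B|-r)/2}=2^{-\Omega(n\log n)}$, whereas there are only $2^{O(n\log\log n)}$ such partitions.
\end{proof}

\begin{theorem}\label{thm:random}
As $n\to\infty$,
\[\Pr(G\text{ has quantum symmetry})\sim4n^44^{-n},\qquad\Pr(G\text{ has nonlocal symmetry})\sim\tfrac{32}3n^68^{-n}.\]
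Hence a graph with quantum symmetry has nonlocal symmetry with probability asymptotic to $\frac83n^22^{-n}$.
\end{theorem}
\begin{proof}
Call two vertices twins if their transposition is an automorphism, and let $\mathcal E_j$ be the event that there are $j$ disjoint pairs of twins. The expected number of sets of $j$ such pairs is asymptotic to
\[\frac{n^{2j}}{2^jj!}\;2^{-j(n-2j)}\,8^{-\binom j2}.\]
If there is more than one such set, then the twin classes form an equitable partition of defect greater than $j$. There are never more than $n^{2j}$ such sets, so by Lemma~\ref{lem:equitable} the expectation is asymptotic to $\Pr(\mathcal E_j)$ for $j=2,3$. This gives the two expressions in the statement.

The event $\mathcal E_2$ implies quantum symmetry~\cite{folded}, and $\mathcal E_3$ implies nonlocal symmetry~\cite[Section 4.2]{RS}. By Lemma~\ref{lem:equitable}, it suffices to prove the converses when the orbit partition has defect at most two and at most three, respectively. The fundamental magic unitary is block diagonal along the orbits, and a block of size at most three has commuting entries. Two orbits of size two are joined by all edges, by no edges, or by a perfect matching, and in the last case their blocks are equal.

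If the defect is at most two, quantum symmetry therefore requires two orbits of size two that are not joined by a matching. These are pairs of twins. If the defect is at most three, then one of the following holds. Either there is a single nontrivial orbit of size four, or the magic unitary is a direct sum of two commutative ones, or there are three orbits of size two with no matching between any two of them. In the first two cases all correlations are classical, by~\cite[Sections 3.1 and 5.1]{RS}. In the last case $\mathcal E_3$ holds.
\end{proof}

\section{Discussion}

We have seen that nonlocal symmetry is rare, even among graphs with quantum symmetry, but that it can take any shape that computability permits. In particular, no class of convex sets that is closed under projections can contain all of the sets $Q(G)$ without containing every effective convex body. Our graphs are very large, and we have not estimated the number $n_0$ in Corollary~\ref{cor:complete}. So the problem from~\cite{RS} of describing $Q(5)$ remains open, and it would be interesting to know how soon after $n=4$ the universal behaviour begins.

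Theorems~\ref{thm:main} and~\ref{thm:certify} concern commuting operator strategies, and for limits of finite dimensional strategies we have only treated faces. If the body $K$ can also be computably approximated from the inside, can the graph in Theorem~\ref{thm:main} be chosen so that finite dimensional strategies reach a dense subset of $K$? A version of Theorem~\ref{thm:embed} that preserves finite dimensional representations would be a natural step towards this.

Finally, our results describe shadows, which ignore most coordinates of a correlation. We do not know whether every effective set is affinely isomorphic to a face of some $Q(G)$, or which pairs $(P,K)$ can occur when $P$ touches the boundary of $K$.

\end{document}
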